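\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,top=3.8cm,bottom=3.8cm,left=3cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage{hyperref}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\length}{length}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Uniform domains in generalized Siegel boundaries\\ via a gradient flow}
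\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Monti and Morbidelli: admissible domains in $\R^3=\C\times\R$ are uniform for the Carnot-Carath\'eodory distance of $X=\p_x+|z|^{2m}y\p_t$ and $Y=\p_y-|z|^{2m}x\p_t$. The proof pushes a path into the domain along a gradient flow of a defining function. It needs no ball-box theorem and applies to $C^2$ boundaries and to all real $m\geq0$.
\end{abstract}

\section{Introduction}

Fix a real number $m\geq 0$, write $(x,y,t)=(z,t)$ for the points of $\R^3=\C\times\R$, and let $d$ be the Carnot-Carath\'eodory (CC) distance of the vector fields
\begin{equation}\label{fields}
 X=\p_x+|z|^{2m}y\,\p_t,\qquad Y=\p_y-|z|^{2m}x\,\p_t .
\end{equation}
They describe the CR structure on the boundary of a generalized Siegel domain in $\C^2$. For $m=0$, where we read $|z|^0=1$, they generate the Heisenberg group.

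This note is about John and uniform domains in $(\R^3,d)$, see Definitions~\ref{defjohn} and~\ref{defunif}. For H\"ormander vector fields, the John property yields Sobolev-Poincar\'e inequalities \cite{GN96,HK}, and the uniform property yields an extension theorem for Sobolev functions \cite{GN98}. Neither property follows from smoothness of the boundary. The obstruction lies at the \emph{characteristic points}, where the boundary is tangent to all the vector fields.

In the Heisenberg group, Capogna and Garofalo \cite{CG} treated domains with cylindrical symmetry near the characteristic set. Monti and Morbidelli then proved uniformity for $C^{1,1}$ domains in groups of step two \cite{MMa}, and for smooth noncharacteristic domains of arbitrary H\"ormander systems \cite{MMb}. They studied the vector fields \eqref{fields} in \cite{MM}. There a bounded domain with $C^\infty$ boundary is called \emph{$m$-admissible} if, near each characteristic point, its boundary is a graph $t=\phi(z)$ with
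\begin{equation}\label{adm}
 |D^k\phi(z)|\leq C|z|^{2m+2-k},\qquad k=1,2,3.
\end{equation}
The main result of that paper, \cite[Theorem~1.2]{MM}, states that for $m\in\N$ such domains are uniform, and hence John. We shall need only the case $k=2$ of \eqref{adm}.

\begin{definition}
A bounded connected open set $\Omega\subset\R^3$ with $C^2$ boundary is \emph{$m$-flat} if, near each characteristic point lying on the $t$-axis, $\p\Omega$ is the graph $t=\phi(z)$ of a $C^2$ function such that $|D^2\phi(z)|\leq C|z|^{2m}$ for some constant $C$.
\end{definition}

Every $m$-admissible domain is $m$-flat, so the following statement contains the theorem of Monti and Morbidelli.

\begin{theorem}\label{main}
For every real $m\geq0$, each $m$-flat domain $\Omega\subset\R^3$ is a uniform domain and a John domain in $(\R^3,d)$.
\end{theorem}

The proof in \cite{MM} starts from a global ball-box theorem. It builds an inner cone at each point of an admissible epigraph, and then estimates the distance between the axes of two cones, with separate arguments according to their position relative to the characteristic set. Bounded domains require, in addition, a localization argument and the noncharacteristic theorem of \cite{MMb}.

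We use none of these results. The point is to choose the cones so that they depend \emph{continuously} on the vertex, and to let the vertex lie slightly outside the domain. Below, $B(p,r)$ is the open CC ball, and distances and diameters refer to $d$.

\begin{theorem}\label{cones}
Let $\Omega$ be $m$-flat. There are $\lambda,s_0\in\left]0,1\right]$ and a continuous map $\Phi:\R^3\times[0,s_0]\to\R^3$ such that, for all $p\in\R^3$ and $s\in[0,s_0]$:
\begin{itemize}
\item[(i)] $d(\Phi(p,s),p)\leq 9s$;
\item[(ii)] if $\dist(p,\Omega)\leq\lambda s$, then $B(\Phi(p,s),\lambda s)\subset\Omega$.
\end{itemize}
\end{theorem}

With this map there is no need to compare two cones. To join two nearby points of $\Omega$, we take a short path $\sigma$ between them, which may leave $\Omega$, and replace it with $u\mapsto\Phi(\sigma(u),s(u))$, where $s(u)$ grows as we move away from the endpoints. The map $\Phi$ comes from a single formula, valid at characteristic and noncharacteristic points alike. It is a normalized gradient flow of a defining function, for a Riemannian metric adapted to the scale $s$.

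Several ingredients have earlier sources. Lifting a path by a tent-shaped function is the usual way to see that a Euclidean Lipschitz epigraph is uniform. Deformation along a gradient flow comes from Morse theory, and Riemannian approximation of CC metrics is a standard tool, see \cite{CDPT}. The vertical size $s^2(|z|+s)^{2m}$ of a ball of radius $s$ is the one given by Nagel, Stein and Wainger \cite{NSW}, and Lemma~\ref{vertical} is a variant of Step~2 in the proof of \cite[Theorem~1.4]{MM}. Finally, the axes of the cones in \cite{MM} first follow the horizontal gradient and then turn vertical. Our flow combines these two motions.

Section~\ref{sdist} contains the one estimate on $d$ that we need, and Section~\ref{sgeom} introduces the gradient field. Theorem~\ref{cones} is proved in Section~\ref{scone} and Theorem~\ref{main} in Section~\ref{sunif}. The Ahlfors regularity of the boundary, a separate result of \cite{MM}, is not discussed here.

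\section{An upper estimate for the distance}\label{sdist}

The coefficients of $X$ and $Y$ are of class $C^1$ and independent of $t$. We set $T=\p_t$ and $Zf=(Xf,Yf)$. An absolutely continuous curve $\gamma=(z,t)$ is \emph{horizontal} if $\dot\gamma=\alpha X+\beta Y$ a.e., that is, if
\begin{equation}\label{lift}
 \dot t=|z|^{2m}(y\dot x-x\dot y).
\end{equation}
Its length is $\int|(\alpha,\beta)|=\int|\dot z|$, and $d(p,q)$ is the infimum of the lengths of horizontal curves from $p$ to $q$. In particular, each point of $B(p,r)$ is joined to $p$ by a horizontal curve of length less than $r$ contained in $B(p,r)$. By the chain rule, if $f$ is $C^1$ and $\gamma$ is a horizontal curve from $p$ to $q$, then
\begin{equation}\label{chain}
 |f(q)-f(p)|\leq\length(\gamma)\,\sup_\gamma|Zf| .
\end{equation}

\begin{lemma}\label{vertical}
If $s>0$ and $|\tau|\leq s^2(|z|+s)^{2m}$, then $d((z,t),(z,t+\tau))\leq4s$.
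\end{lemma}

\begin{proof}
In polar coordinates, \eqref{lift} reads $\dot t=-\rho^{2m+2}\dot\theta$. Let $r=|z|$ and $R=r+s$. Starting from $z$, move radially out to radius $R$, rotate about the origin by an angle $\theta$, move radially back to radius $r$, and rotate by $-\theta$. This loop has length at most $2s+2R|\theta|$, and along its horizontal lift $t$ changes by $-(R^{2m+2}-r^{2m+2})\theta$. Since $R^{2m+2}-r^{2m+2}\geq sR^{2m+1}$, the change equals $\tau$ for some $\theta$ with $|\theta|\leq s/R$.
\end{proof}

Lifting a plane segment and then applying Lemma~\ref{vertical}, we see that $d$ is finite and that $d(p,q)\to0$ as $q\to p$. Conversely, a horizontal curve of length $\ell$ issuing from $(z,t)$ changes $z$ by at most $\ell$ and $t$ by at most $\ell(|z|+\ell)^{2m+1}$. Hence $d$ induces the Euclidean topology.

For $s>0$ we introduce the smooth positive weight
\[
 a_s=a_s(z)=s\,(|z|^2+s^2)^m .
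\]

\begin{corollary}\label{speed}
Let $\gamma:[0,s]\to\R^3$ be a $C^1$ curve with $\dot\gamma=\alpha X+\beta Y+\kappa T$, where $|(\alpha,\beta)|\leq1$ and $|\kappa|\leq a_s(\gamma)$. Then $d(\gamma(0),\gamma(u))\leq9s$ for all $u\in[0,s]$.
\end{corollary}

\begin{proof}
Write $\gamma=(z,t)$ and $\tau(u)=\int_0^u\kappa$. The curve $(z,t-\tau)$ starts at $\gamma(0)$, is horizontal, and has length at most $s$. As $|z(v)|\leq|z(u)|+s$ for all $u,v\in[0,s]$, we have $|\tau(u)|\leq s^2(|z(u)|+2s)^{2m}$. By Lemma~\ref{vertical}, applied with $2s$, the point $(z(u),t(u)-\tau(u))$ is within distance $8s$ of $\gamma(u)$.
\end{proof}

\section{Geometry of flat boundaries}\label{sgeom}

From now on $\Omega$ is an $m$-flat domain. A \emph{defining function} is a $C^2$ function which is positive in $\Omega$, negative outside $\overline\Omega$, and has nonzero Euclidean gradient on $\p\Omega$. We write $|Z^2F|=|Z(XF)|+|Z(YF)|$. Flatness is used only in the next lemma.

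\begin{lemma}\label{defining}
There is a defining function $F\in C^2(\R^3)$, constant outside a compact set and with $|TF|\leq1$, such that in a bounded open neighborhood $U$ of $\p\Omega$ we have
\begin{equation}\label{hess}
 |ZF|^2+|TF|^2\geq C_0^{-1}\qquad\text{and}\qquad |Z^2F|\leq C_0\big(|ZF|+|z|^{2m}\big)
\end{equation}
for some constant $C_0>0$.
\end{lemma}

\begin{proof}
The set $E$ of characteristic points on the $t$-axis is compact. It is also discrete, because a graph meets the axis at most once. So $E=\{p_1,\dots,p_n\}$ is finite, possibly empty. Choose disjoint Euclidean balls around the points $p_j$ in which $F_j=\pm(t-\phi_j(z))$ is a defining function, with $|D^2\phi_j|\leq C|z|^{2m}$. Let $0\leq\chi_j\leq 1$ be smooth cutoff functions, supported in these balls and equal to $1$ near $p_j$. Take any defining function $F_0\in C^2(\R^3)$ that is constant outside a compact set, and put
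\[
 F=c\Big[\Big(1-\sum_{j=1}^n\chi_j\Big)F_0+\sum_{j=1}^n\chi_jF_j\Big],
\]
with $c>0$ so small that $|TF|\leq1$. This is again a defining function: it has the same sign as $F_0$, and on $\p\Omega$ its gradient is $c$ times a convex combination of inward normal vectors.

By compactness, it is enough to check \eqref{hess} near each $p\in\p\Omega$. The first inequality holds because $X,Y,T$ is a frame. If $p\notin E$, the continuous function $|ZF|+|z|^{2m}$ is positive at $p$, and the second inequality holds because $Z^2F$ is locally bounded. Near $p=p_j$ the vector
\[
 ZF=\pm c\,\big(|z|^{2m}y-\p_x\phi_j,\ -|z|^{2m}x-\p_y\phi_j\big)
\]
does not depend on $t$. Thus $X$ and $Y$ act on it as $\p_x$ and $\p_y$, and $|Z^2F|\leq C|z|^{2m}$.
\end{proof}

For $s>0$ we define on $\R^3$ the positive function $h_s$ and the vector field $V_s$ by
\begin{equation}\label{field}
 h_s=\sqrt{|ZF|^2+a_s^2},\qquad
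 V_s=\frac{(XF)X+(YF)Y+a_s^2\,(TF)\,T}{h_s}.
\end{equation}
The numerator of $V_s$ is the gradient of $F$ for the Riemannian metric with orthonormal frame $X,Y,a_sT$. The next lemma says that $h_s$ is essentially constant at scale $s$, and that $F$ increases along $V_s$ at a rate at least proportional to $h_s$.

\begin{lemma}\label{key}
There is $C_1\geq1$ such that, in $U$ and for all $0<s\leq1$,
\begin{equation}\label{twobounds}
 |Z\log h_s|\leq \frac{C_1}{s}\qquad\text{and}\qquad V_sF\geq \frac{h_s}{C_1}.
\end{equation}
\end{lemma}

\begin{proof}
We have $|Za_s|=2m|z|\,a_s/(|z|^2+s^2)\leq m\,a_s/s$ and $|z|^{2m}\leq a_s/s$. Since $h_s$ is the norm of the vector $(XF,YF,a_s)$, the second inequality in \eqref{hess} gives
\[
 |Zh_s|\leq|Z^2F|+|Za_s|\leq C_0|ZF|+(C_0+m)\frac{a_s}{s}\leq(2C_0+m)\frac{h_s}{s}.
\]
Next, $h_s\,V_sF=|ZF|^2+a_s^2|TF|^2$. The weights $a_s$, $0<s\leq 1$, are uniformly bounded on $U$. So the first inequality in \eqref{hess} gives
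\[
 h_s^2\leq|ZF|^2+C_0\,a_s^2\big(|ZF|^2+|TF|^2\big)\leq C\,h_s\,V_sF,
\]
with $C$ independent of $s$.
\end{proof}

\section{A continuous family of inner cones}\label{scone}

\begin{proof}[Proof of Theorem \ref{cones}]
Choose $s_0\in\left]0,1\right]$ so that every ball of radius $20s_0$ centered on $\p\Omega$ lies in $U$, and set
\[
 K=e^{10C_1},\qquad\lambda=\frac1{3C_1K^2}.
\]
For $s>0$ the field $V_s$ has compact support and is $C^1$ jointly in the point and in $s$. Hence its flow $e^{uV_s}$ exists for all times $u$ and is continuous in all the variables. We define
\[
 \Phi(p,s)=e^{sV_s}(p)\quad\text{for }0<s\leq s_0,\qquad\Phi(p,0)=p.
\]

\step{Step 1: proof of (i).} In \eqref{field} we have $|ZF|/h_s\leq1$ and $a_s^2|TF|/h_s\leq a_s$. By Corollary~\ref{speed},
\begin{equation}\label{orbit}
 d(e^{uV_s}(p),p)\leq9s\qquad\text{for }0\leq u\leq s.
\end{equation}
This proves (i), and it shows that $\Phi$ is continuous also at $s=0$.

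\step{Step 2: proof of (ii).} Let $s>0$ and $\dist(p,\Omega)\leq\lambda s$, and pick $p'\in\Omega\cap B(p,2\lambda s)$. The connected set $B=B(p,10s)$ contains $p'$, the trajectory in \eqref{orbit}, and the ball $B(\Phi(p,s),\lambda s)$. If $B$ does not meet $\p\Omega$, then $B\subset\Omega$ and we are done.

Otherwise $B\subset U$. Let $h=h_s(p)$. By \eqref{twobounds} and \eqref{chain}, applied to $f=\log h_s$, we have $h/K\leq h_s\leq Kh$ in $B$. Therefore
\[
 |ZF|\leq Kh\qquad\text{and}\qquad V_sF\geq\frac{h}{C_1K}\qquad\text{in }B.
\]
Given $q\in B(\Phi(p,s),\lambda s)$, we travel inside $B$ from $p'$ to $p$ along a horizontal curve of length less than $2\lambda s$, then to $\Phi(p,s)$ along $V_s$ for a time $s$, and then to $q$ along a horizontal curve of length less than $\lambda s$. Adding up the changes of $F$, we find
\[
 F(q)\geq F(p')-2\lambda sKh+\frac{sh}{C_1K}-\lambda sKh=F(p')>0 .
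\]
Thus $q\in\Omega$.
\end{proof}

\section{Uniform and John properties of flat domains}\label{sunif}

We adopt the definitions of \cite{MM}, which use continuous curves and diameters. They are equivalent to the ones with rectifiable curves and lengths in Euclidean space \cite{MS} and in every doubling length space \cite[Corollary~1.3]{LSW}. This equivalence plays no role in the proof.

\begin{definition}\label{defjohn}
A bounded open set $\Omega$ is a \emph{John domain} if there are $p_0\in\Omega$ and $c>0$ such that each $p\in\Omega$ is joined to $p_0$ by a continuous curve $\gamma:[0,1]\to\Omega$ with $B\big(\gamma(u),c\diam\gamma([0,u])\big)\subset\Omega$ for all $u$.
\end{definition}

\begin{definition}\label{defunif}
For a curve $\gamma:[0,1]\to\R^3$, let
\[
 \Delta_\gamma(u)=\min\big\{\diam\gamma([0,u]),\ \diam\gamma([u,1])\big\}.
\]
An open set $\Omega$ is a \emph{uniform domain} if there are $\e,\delta>0$ such that any $p,q\in\Omega$ are joined by a continuous curve $\gamma:[0,1]\to\Omega$ with
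\begin{equation}\label{unif}
 \diam\gamma\leq\delta^{-1}d(p,q)\qquad\text{and}\qquad B\big(\gamma(u),\e\Delta_\gamma(u)\big)\subset\Omega\quad\text{for all }u .
\end{equation}
\end{definition}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Phi,\lambda,s_0$ be as in Theorem~\ref{cones}, and set
\[
 r_0=\lambda s_0,\qquad D=\max\{r_0,\diam\Omega\},\qquad L=1+18/\lambda .
\]

\step{Step 1: the curve.} Let $p\neq q$ be points of $\Omega$. We first join them by a continuous path $\sigma:[0,1]\to\R^3$. If $2d(p,q)\leq r_0$, we take a horizontal curve of length at most $2d(p,q)$. If $2d(p,q)>r_0$, we take any path in the connected open set $\Omega$. In both cases
\begin{equation}\label{sigma}
 \diam\sigma\leq D\qquad\text{and}\qquad\diam\sigma\leq\frac{2D}{r_0}\,d(p,q).
\end{equation}
Now define
\[
 \gamma(u)=\Phi\big(\sigma(u),s(u)\big),\qquad\text{where}\quad s(u)=\lambda^{-1}\min\{\Delta_\sigma(u),r_0\}\in[0,s_0].
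\]
The function $\Delta_\sigma$ is continuous and vanishes at $0$ and $1$, so $\gamma$ is a continuous curve from $p$ to $q$.

We have $\dist(\sigma(u),\Omega)\leq\lambda s(u)$. Indeed, in the first case $\lambda s(u)=\Delta_\sigma(u)$, which is at least the distance from $\sigma(u)$ to $\{p,q\}$, and in the second case $\sigma(u)\in\Omega$. By Theorem~\ref{cones}(ii),
\begin{equation}\label{inside}
 B(\gamma(u),\lambda s(u))\subset\Omega .
\end{equation}
When $s(u)=0$ we have $\gamma(u)=\sigma(u)\in\{p,q\}$. So the whole curve $\gamma$ lies in $\Omega$.

\step{Step 2: the uniform property.} Let $I$ be one of the intervals $[0,u]$, $[u,1]$. For $v\in I$, Theorem~\ref{cones}(i) gives
\[
 d(\gamma(v),\sigma(v))\leq9\lambda^{-1}\Delta_\sigma(v)\leq9\lambda^{-1}\diam\sigma(I).
\]
Hence $\diam\gamma(I)\leq L\diam\sigma(I)$. Together with \eqref{sigma}, this yields
\[
 \diam\gamma\leq\frac{2LD}{r_0}\,d(p,q)\qquad\text{and}\qquad
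 \Delta_\gamma(u)\leq L\Delta_\sigma(u)\leq\frac{LD}{r_0}\,\lambda s(u).
\]
In view of \eqref{inside}, we obtain \eqref{unif} with $\e=r_0/(LD)\leq 1$ and $\delta=\e/2$.

\step{Step 3: the John property.} Fix $p_0\in\Omega$ and $0<\rho\leq D$ with $B(p_0,2\rho)\subset\Omega$. Let $\gamma$ be a curve in $\Omega$ from $p$ to $p_0$ satisfying \eqref{unif}, and let $\ell=\diam\gamma([0,u])\leq D$. If $\diam\gamma([u,1])\leq\rho$, then $B(\gamma(u),\rho)\subset\Omega$. Otherwise $\Delta_\gamma(u)\geq\min\{\ell,\rho\}\geq\rho\ell/D$. In either case $B(\gamma(u),c\ell)\subset\Omega$ with $c=\e\rho/D$.
\end{proof}

\begin{remark}
Replacing $F$ with $-F$ proves Theorem~\ref{cones} for $\R^3\setminus\overline\Omega$. So for $p\in\p\Omega$ and $0<s\leq s_0$ the ball $B(p,10s)$ contains a ball of radius $\lambda s$ disjoint from $\Omega$. This is the exterior corkscrew condition in the definition of non-tangentially accessible domains.
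\end{remark}

\begin{remark}
The argument also covers the entire epigraphs of \cite[Theorem~6.2]{MM}. Let $\phi\in C^2(\R^2)$ satisfy $|D^2\phi|\leq C|z|^{2m}$ everywhere, and take $F=t-\phi(z)$. Then $TF=1$, $V_sF=h_s$ and $|Z^2F|\leq C|z|^{2m}$, so \eqref{twobounds} holds in $\R^3$ for all $s>0$. The field $V_s$ is complete, because $|\dot z|\leq1$ along its trajectories and its coefficients depend only on $z$. Thus Theorem~\ref{cones} holds for all $s\geq0$. In Steps 1 and 2 we can then always take $\sigma$ horizontal of length at most $2d(p,q)$, with $s(u)=\Delta_\sigma(u)/\lambda$. This shows that $\{t>\phi(z)\}$ is uniform, with $\e=1/L$ and $\delta=1/(2L)$.
\end{remark}

\end{document}
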